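\documentclass[12pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\def\Prob{\mathbb{P}}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\CC{\mathscr{C}}
\def\DD{\mathfrak{D}}

\begin{document}

\title{Colouring random subgraphs of a ring of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bukh, Krivelevich and Narayanan found $k$-regular graphs $G$ whose random subgraph $G_{1/2}$ has colouring number at most $k/3+o(k)$ with high probability. We give a short proof of their theorem, with an error term of $O(k^{3/4})$. Our graphs are explicit rings of blown-up trees, and the only outside result needed to analyse them is the Chernoff bound.
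\end{abstract}
\maketitle

\section{Introduction}

Given a graph $G$, toss a fair coin for each edge to decide whether to retain it, and write $G_{1/2}$ for the resulting random graph. The \emph{colouring number} $\CC(G)$ is the least $t$ such that $G$ has no non-empty subgraph of minimum degree at least $t$. How small can $\CC(G_{1/2})$ typically be if $G$ has large minimum degree? To quantify this, Bukh, Krivelevich and Narayanan~\cite{BKN} defined $\DD(k)$ to be the largest integer such that $\Prob(\CC(G_{1/2})\ge \DD(k))\ge 1/2$ whenever $\delta(G)\ge k$.

Counting edges gives $\DD(k)\ge k/4-o(k)$, while complete graphs give $\DD(k)\le k/2+o(k)$. The main theorem of~\cite{BKN} says that complete graphs are far from extremal.

\begin{theorem}\label{t:main}
We have $\DD(k)\le k/3+o(k)$ as $k\to\infty$.
\end{theorem}

The proof in~\cite{BKN}, which is the only earlier one we know of, blows up a cubic expander of logarithmic girth and exposes the edges in two rounds. The first round isolates one blown-up vertex. The damage is then shown to spread through the whole graph by means of the Alon--Milman inequality and two separate union bounds over connected sets, one to reach most of the vertices and another to reach the rest.

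Our purpose is to give a proof that needs no expanders of large girth, no eigenvalues, no second round of exposure and no enumeration of connected sets. We use a different graph, in which the damage travels along a cycle and can be followed by a one-line induction. We prove the following.

\begin{theorem}\label{t:ring}
For every sufficiently large $d\in\NN$, there is a $3d$-regular graph $G$ such that
\[
\Prob\left(\CC(G_{1/2})\le d+5d^{3/4}\right)\ge 1-2^{-d^2}.
\]
\end{theorem}

Taking $d=\lceil k/3\rceil$ gives $\DD(k)\le k/3+O(k^{3/4})$, and hence Theorem~\ref{t:main}.

Although one graph for each degree is all that Theorem~\ref{t:main} requires, the construction in~\cite{BKN} supplies infinitely many. Ours does too, once one explicit bipartite graph in it is replaced by an expander.

\begin{proposition}\label{p:large}
For every sufficiently large $d\in\NN$, the graph in Theorem~\ref{t:ring} may be chosen to have arbitrarily many vertices.
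\end{proposition}

We owe to~\cite{BKN} the local mechanism behind the constant $1/3$, namely the blow-up of vertices of degree three, as well as the idea of starting a cascade from a blown-up vertex that happens to lose all its edges. A wave of deletions running from a seed along a chain of sparse graphs is also familiar from spatially coupled codes; see Kudekar, Richardson and Urbanke~\cite{KRU}. The new point here is to let different parts of the graph start the cascade and carry it, in such a way that stopping it at a given place is far less likely than starting it there. A ring of suitable length then contains a starting point and no obstacle at all.

Section~\ref{s:prelim} contains our notation and one elementary lemma. Theorem~\ref{t:ring} and Proposition~\ref{p:large} are proved in Section~\ref{s:col}, and Section~\ref{s:conc} discusses what remains open.

\section{Preliminaries}\label{s:prelim}

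The \emph{$t$-core} of a graph is the union of all its subgraphs of minimum degree at least $t$, so the colouring number is at most $t$ exactly when the $t$-core is empty. The \emph{$d$-blow-up} of a graph has an independent set of size $d$, called a \emph{super-vertex}, in place of each vertex, and a copy of $K_{d,d}$ in place of each edge.

We use the Chernoff bound (see~\cite[Theorem~A.1.1]{AS}) in the form
\begin{equation}\label{e:chernoff}
\Prob\left(\operatorname{Binom}(2d,1/2)\ge d+s\right)\le e^{-s^2/d}\qquad\text{for } s>0.
\end{equation}

The next lemma is a version of the standard point--line construction of a graph without $4$-cycles, as in K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}.

\begin{lemma}\label{l:link}
For all $d,s\in\NN$, there is a $d$-regular bipartite graph with $d^3$ vertices on each side and the following property: if $X$ lies in one side and $|X|\le s^2/2$, then at most $2|X|/s$ vertices have $s$ or more neighbours in $X$.
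\end{lemma}
\begin{proof}
Take two copies of $\ZZ_{d^2}\times\{1,\dots,d\}$, and join $(u,x)$ in the first to $(v,y)$ in the second if $u+v\equiv xy \pmod{d^2}$. Every vertex has exactly one neighbour with each second coordinate, so the graph is $d$-regular. A $4$-cycle $(u,x),(v,y),(u',x'),(v',y')$ would therefore have $x\ne x'$ and $y\ne y'$. Its four congruences give $(x-x')(y-y')\equiv 0\pmod{d^2}$, which is impossible as $0<|(x-x')(y-y')|<d^2$. Thus any two vertices have at most one common neighbour.

Let $Y$ be the set of vertices with $s$ or more neighbours in $X$, which we may assume is non-empty, and put $j=\min(|Y|,s)$. Considering the neighbours of $j$ vertices of $Y$, we get $|X|\ge js-\binom{j}{2}>js/2$. Hence $j<2|X|/s\le s$, and so $|Y|=j<2|X|/s$.
\end{proof}

\section{Colouring number}\label{s:col}

Throughout this section, $d$ is assumed to exceed a suitable absolute constant.

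\begin{proof}[Proof of Theorem~\ref{t:ring}]
Let $\ell=d^2$, and put
\[
N=10^{\ell},\qquad r=\ell/\sqrt d,\qquad s=\lceil 2d^{3/4}\rceil,\qquad t=d+2s\le d+5d^{3/4}.
\]
By~\eqref{e:chernoff}, the probability of retaining at least $d+s$ out of $2d$ given edges is at most $q=e^{-4\sqrt d}$. Since $2r\le s^2/2$ and $s\ge 6$, Lemma~\ref{l:link} gives a $d$-regular bipartite graph $B$ with $\ell d$ vertices on each side such that, for every set $X$ of at most $2r$ vertices in one side,
\begin{equation}\label{e:sparse}
\text{at most $|X|/3$ vertices have $s$ or more neighbours in $X$.}
\end{equation}

Take any tree with $\ell$ leaves and $\ell-2$ other vertices, all of degree three, and root it at a vertex of degree three. Let $T_i$, for $i\in\ZZ_N$, be disjoint copies of its $d$-blow-up, and let the \emph{layer} $L_i$ consist of the $\ell d$ vertices of $T_i$ that come from leaves. We obtain $G$ by placing a copy of $B$ between $L_i$ and $L_{i+1}$ for each $i\in\ZZ_N$. A vertex of $L_i$ has $d$ neighbours in each of $T_i$, $L_{i-1}$ and $L_{i+1}$, so $G$ is $3d$-regular.

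Say that a vertex \emph{survives} if it lies in the $t$-core of $G_{1/2}$. The plan is to find one tree with no survivors, to deduce by going round the ring that every layer has few survivors, and then to observe that so few survivors cannot support one another. The two claims below contain all the probability that we need.

\begin{claim}\label{c:start}
With probability at least $1-\exp(-(10/9)^\ell/2)$, some $T_i$ has no survivors.
\end{claim}
\begin{proof}
The \emph{outward} edges of a vertex of $T_i$ are all its edges in $G$ except those to its parent super-vertex. Each of the $d$ vertices at the root has $3d$ outward edges, every other vertex has $2d$, and distinct vertices of $T_i$ have disjoint sets of outward edges. Call $T_i$ \emph{doomed} if each of its vertices retains fewer than $t$ outward edges. A doomed $T_i$ has no survivors, since a survivor closest to the root would have degree less than $t$ in the core.

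A vertex at the root loses all its edges with probability $8^{-d}$, and $T_i$ has fewer than $2\ell d$ other vertices. As $\ell\ge d^2$, the probability that $T_i$ is doomed is at least
\[
8^{-d^2}(1-q)^{2\ell d}\ge\left(\frac{1-2dq}{8}\right)^{\ell}\ge 9^{-\ell}.
\]
For the $N/2$ even values of $i$, these events depend on disjoint sets of edges, so they all fail with probability at most $\exp(-9^{-\ell}N/2)$.
\end{proof}

Call a vertex of $L_i$ \emph{heavy} if it retains at least $d+s$ of its $2d$ edges that do not go to $L_{i-1}$.

\begin{claim}\label{c:heavy}
With probability at least $1-(10/e^3)^\ell$, every layer has at most $r$ heavy vertices.
\end{claim}
\begin{proof}
A layer spans no edges, so its vertices are heavy independently, each with probability at most $q$. The probability that a given layer has at least $j=\lceil r\rceil$ heavy vertices is thus at most
\[
\binom{\ell d}{j}q^j\le\left(\frac{e\ell dq}{r}\right)^j=\left(ed^{3/2}e^{-4\sqrt d}\right)^j\le e^{-3r\sqrt d}=e^{-3\ell}.
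\]
Now sum over the $10^\ell$ layers.
\end{proof}

Since $e^3>20$, the conclusions of both claims hold with probability at least $1-2^{-\ell}\ge 1-2^{-d^2}$. We assume that they do, and show that no vertex survives. Write $S_i$ for the set of survivors in $L_i$.

First, we have $|S_i|\le 2r$ for all $i$. This holds for some $i$ by Claim~\ref{c:start}, and we proceed by induction round the ring. A vertex of $S_{i+1}$ has at least $d+2s$ neighbours in the core, so it either is heavy or has at least $s$ neighbours in $S_i$. If $|S_i|\le 2r$, then Claim~\ref{c:heavy} and~\eqref{e:sparse} give
\[
|S_{i+1}|\le r+|S_i|/3\le 2r.
\]

Next, a vertex of $S_i$ has only $d$ neighbours in $T_i$, so it has at least $s$ neighbours in one of $S_{i-1}$ and $S_{i+1}$. Applying~\eqref{e:sparse} again, we get
\[
|S_i|\le |S_{i-1}|/3+|S_{i+1}|/3
\]
for all $i$. Summing over $i$ shows that every $S_i$ is empty.

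Finally, if some $T_i$ had a survivor, then one furthest from the root would have all its surviving neighbours in its parent super-vertex, and so would have at most $d<t$ of them. Hence the $t$-core of $G_{1/2}$ is empty, and $\CC(G_{1/2})\le t$.
\end{proof}

This completes the proof of Theorem~\ref{t:main}. To obtain larger examples of the same degree, we only have to change $\ell$ and $B$.

\begin{proof}[Proof of Proposition~\ref{p:large}]
The equality $\ell=d^2$ was used above only to find $B$; the rest of the proof applies to any $\ell\ge d^2$. It therefore suffices to find $d$-regular bipartite graphs with $\ell d$ vertices on each side that satisfy~\eqref{e:sparse}, with $r=\ell/\sqrt d$, for arbitrarily large $\ell$.

Marcus, Spielman and Srivastava~\cite[Theorem~5.5 and its proof]{MSS} showed that whenever $d\ge3$ and $\ell$ is a power of two, there is a $d$-regular bipartite graph with $\ell d$ vertices on each side whose biadjacency matrix $A$ has second singular value at most $2\sqrt{d-1}$. Let $X$ be a set of at most $2r$ vertices in one side, say the side indexing the columns of $A$, and let $Y$ be the set of vertices with $s$ or more neighbours in $X$. Splitting the indicator vector $\mathbf 1_X$ into a constant vector and a vector with sum zero, we find that
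\[
s^2|Y|\le\|A\mathbf 1_X\|_2^2\le d^2\cdot\frac{|X|^2}{\ell d}+4d|X|\le 6d|X|.
\]
As $s^2\ge 4d^{3/2}\ge 18d$, this gives~\eqref{e:sparse}.
\end{proof}

\section{Conclusion}\label{s:conc}

To our knowledge, the problem raised in~\cite{BKN} of locating $\DD(k)$ between $k/4-o(k)$ and $k/3+o(k)$ is still open. In our construction, the constant $1/3$ is the price of the trees. In a $k$-regular ring of layers with no trees attached, a vertex that has lost the preceding layer would retain only about $k/4$ edges, but our means of starting the cascade would be gone.

The trees have two properties that matter: each one empties its layer with a probability that is not too small, and none can survive once the layers are gone. It would be interesting to know whether some other gadget has both properties for the $t$-core with $t\le(1/3-c)k$, where $c>0$ is a constant.

\begin{thebibliography}{9}

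\bibitem{AS}
N.~Alon and J.~H. Spencer, \emph{The probabilistic method}, 4th ed., Wiley, 2016.

\bibitem{BKN}
B.~Bukh, M.~Krivelevich, and B.~Narayanan, \emph{Colouring random subgraphs}, Combin. Probab. Comput. (2025), arXiv:2312.08340.

\bibitem{KST}
T.~K\H{o}v\'ari, V.~T. S\'os, and P.~Tur\'an, \emph{On a problem of K.~Zarankiewicz}, Colloq. Math. \textbf{3} (1954), 50--57.

\bibitem{KRU}
S.~Kudekar, T.~Richardson, and R.~Urbanke, \emph{Threshold saturation via spatial coupling: why convolutional LDPC ensembles perform so well over the BEC}, IEEE Trans. Inform. Theory \textbf{57} (2011), 803--834.

\bibitem{MSS}
A.~W. Marcus, D.~A. Spielman, and N.~Srivastava, \emph{Interlacing families I: bipartite Ramanujan graphs of all degrees}, Ann. of Math. \textbf{182} (2015), 307--325.

\end{thebibliography}

\end{document}
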